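\documentclass[10pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\mathcal D}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}

\title{\textbf{Sharp Hardy inequalities and stability thresholds for the magnetic Schr\"odinger operator in a waveguide}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

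\begin{abstract}
Ekholm and Kova\v r\'{\i}k showed that a magnetic field in a straight waveguide gives rise to a Hardy inequality, which protects the spectrum against small deformations. We prove such an inequality with the optimal constant $1/4$ for every magnetic potential that cannot be gauged away, and we find weights which cannot be increased anywhere. We deduce stability criteria with optimal constants for enlarged and for curved waveguides, valid for all such potentials and for non-local perturbations. For weak fields we determine the exact asymptotics of the deformation and of the bending at which the first bound state appears.
\end{abstract}

\section{Introduction}

The Dirichlet Laplacian in the strip $\Omega=\R\times(0,\pi)$ has the spectrum $[1,\infty)$, and its threshold is very fragile. An eigenvalue emerges from it as soon as the strip is locally bent, \cite{ES}, \cite{GJ}, \cite{DE}, or enlarged, \cite{BGRS}. This is possible because $-\Delta-1$ satisfies no Hardy inequality in $\Omega$. Magnetic fields are able to restore such inequalities, see \cite{LW} and \cite{W}. For the strip, Ekholm and Kova\v r\'{\i}k \cite{EK} proved that
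\begin{equation}\label{EK}
c_H\int_\Omega\frac{|u|^2}{1+x^2}\,dx\,dy\ \le\ Q_A[u]:=\int_\Omega\big(|(-\ii\nabla+A)u|^2-|u|^2\big)\,dx\,dy
\end{equation}
with $c_H>0$ whenever $B=\curl A$ is a non-zero $C^1$ field, and they obtained a similar bound for an Aharonov-Bohm field. They concluded that small local enlargements and bendings create no eigenvalues. For a field of strength $\alpha\to0$ their admissible perturbations have size of order $\alpha^2$. They showed that this order is correct for enlargements in a regular field.

Krej\v ci\v r\'{\i}k and Raymond \cite{KR} extended (\ref{EK}) to tubes of any dimension. For smooth $A$ their constant is $(1+CR^{-2})^{-1}\min\{\frac14,\lambda_R-1\}$, where $\lambda_R$ is the lowest magnetic eigenvalue of the piece $|x|<R$ with Neumann conditions at its ends. Small non-local bendings were considered in \cite{BBSZ}. For recent work on magnetic Hardy weights in the whole plane see \cite{FK} and \cite{KRo}. To our knowledge, optimal constants and weights in the waveguide have not been found so far, and neither has the true size of the perturbations which a given field can withstand.

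Our aim is to supply these. We attach to the potential $A$ the length
\begin{equation}\label{delta}
\delta(x)=\sup_{u\ne0}\ \frac{1}{Q_A[u]}\int_0^\pi|u(x,y)|^2\,dy .
\end{equation}
It turns out to behave like a distance to a boundary. It is $1$-Lipschitz, and
\begin{equation}\label{main}
\frac14\int_\Omega\frac{|u|^2}{\delta(x)^2}\,dx\,dy\ \le\ Q_A[u].
\end{equation}
It also has a geometric meaning: for gentle bendings, $\delta(x)$ is the radius of curvature down to which stability is guaranteed.

Section 2 summarizes the results. In Section 3 we prove (\ref{main}), describe all Hardy weights depending on $x$ alone, and find a critical weight. Section 4 gives critical weights in closed form for fields of moderate size and for all Aharonov-Bohm fields. Enlarged waveguides are the subject of Section 5 and curved ones of Section 6. In Section 7 we compute the thresholds of stability for weak fields. In three of the four situations studied in \cite{EK} they are of larger order than $\alpha^2$.

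\section{The main results}

Let $P\subset\Omega$ be a possibly empty set without accumulation points in $\Omega$, and let $A\in L^2_\loc(\Omega\setminus P)$ be a real vector potential. We put $D=\nabla+\ii A$. Test functions are taken from the space $\test$ of bounded $H^1$ functions with compact support in $\Omega\setminus P$. This space is invariant under gauge transformations with phase in $H^1_\loc(\Omega\setminus P)$. By mollification, $C_0^\infty(\Omega\setminus P)$ is dense in it for the norm $\|u\|_{H^1}+\|Du\|$. Operators are Friedrichs extensions, and our Hardy inequalities extend to the form domain by Fatou's lemma. From now on $c_H$ is the best constant in (\ref{EK}).

We call $A$ \emph{trivial} if $D\sigma=0$ for some $\sigma\in H^1_\loc(\Omega\setminus P)$ with $|\sigma|=1$. For $A\in C^1(\Omega\setminus P)$ this means that the field vanishes outside $P$ and that the circulations around the points of $P$ lie in $2\pi\Z$. Thus all fields in the Hardy inequalities of \cite{EK} are non-trivial. A function $w\ge0$ is a \emph{Hardy weight} if $\int w|u|^2\le Q_A[u]$ on $\test$. It is \emph{critical} if it ceases to be a Hardy weight when any continuous, non-negative, non-zero function is added to it.

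We list the results in short form. Complete statements are given in the respective sections.

\medskip
\noindent{\bf Theorems \ref{hardy} and \ref{critical}.} {\em A non-zero Hardy weight exists if and only if $A$ is non-trivial. In that case {\rm(\ref{main})} holds and $c_H\ge(4+\pi\delta(0))^{-1}$. The constant $\frac14$ is optimal for every field of compact support. If the field is locally bounded outside $P$, then $\frac14(\ell+|x|)^{-2}$ is a critical Hardy weight for exactly one $\ell$, and $\frac14\delta(0)\le\ell\le\delta(0)$.}

\medskip
\noindent{\bf Theorem \ref{explicit}.} {\em Let $a_B$ be the potential {\rm(\ref{aB})} of the field $B$. If $\int_\Omega|B|\le\pi$ or $\|B\|_\infty\le8/(\pi^2-4)$, then $|a_B|^2$ is a critical Hardy weight. The number $\pi$ is optimal.}

\medskip
\noindent{\bf Theorems \ref{deformed} and \ref{curved}.} {\em Let $A$ be non-trivial. The waveguide of width $\pi(1+f(x))$, respectively of curvature $\gamma(x)$, has no spectrum below $1$ if
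\[
0\le f(x)\le\frac{1-C\|f\|_\infty}{8\,\delta(x)^2},\qquad\text{respectively}\qquad|\gamma(x)|\le\frac{1-8\|\gamma\|_\infty}{\delta(x)} .
\]
Here $C$ is an absolute constant. In neither numerator can $1$ be replaced by a larger number.}

\medskip
\noindent{\bf Theorem \ref{threshold}.} {\em Let $f$ and $\gamma$ have compact support. As $\alpha\to0$, the amplitude $\eps$ at which a bound state appears is asymptotically equal to
\[
\begin{array}{l|c|c}
&\text{deformation }\eps f&\text{curvature }\eps\gamma\\ \hline
\text{regular field }\alpha B&\alpha^2E(B)\big/\big(\pi\int f\big)&|\alpha|\,\big(E(B)/K(\gamma)\big)^{1/2}\rule{0pt}{14pt}\\[4pt]
\text{flux $\alpha$ at }(0,y_0)&2|\alpha|\sin^2y_0\big/\int f&\sin y_0\,\big(2\pi|\alpha|/K(\gamma)\big)^{1/2}
\end{array}
\]
with the explicit constants {\rm(\ref{E})} and {\rm(\ref{K})}.}

\medskip
For a general strong field we have no closed formula for $\delta$ or $\ell$, and we do not claim that the weight in (\ref{main}) is itself critical.

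\section{A Hardy-type inequality}

We write $\chi(y)=\sin y$ and $\Omega_R=(-R,R)\times(0,\pi)$. The substitution $u=\chi v$, used also in \cite{EK}, and the diamagnetic inequality $|\nabla|v||\le|Dv|$ give
\begin{equation}\label{gs}
Q_A[u]=\int_\Omega\chi^2|Dv|^2\ \ge\ \int_\Omega\chi^2|\nabla|v||^2=Q_0[|u|].
\end{equation}
In particular $Q_A[u]>0$ for $0\ne u\in\test$. Two more facts will be used repeatedly.

First, there are $\zeta_k\in C_0^\infty(\Omega\setminus P)$ with
\begin{equation}\label{cutoff}
0\le\zeta_k\le1,\qquad\zeta_k\to1\ \text{ on }\Omega\setminus P,\qquad\int_\Omega\chi^2|\nabla\zeta_k|^2\to0 .
\end{equation}
Indeed, cutting off in $k<|x|<2k$ and at distance $k^{-2}$ from $\partial\Omega$ costs $O(1/k)$, and the finitely many remaining points of $P$ are removed by logarithmic cut-offs. Hence $Q_A[\chi v\zeta_k]\to\int\chi^2|Dv|^2$ for every bounded $v\in H^1_\loc(\Omega\setminus P)$ with $\chi Dv\in L^2(\Omega)$, so that $\chi v$ may serve as a test function.

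Secondly, let $U\in H^1_0(\Omega)$ be real and write
\begin{equation}\label{split}
U=c\chi+W,\qquad c=\frac2\pi\int_0^\pi U(0,y)\chi(y)\,dy .
\end{equation}
If $w_n(x)$ are the coefficients of $W$ in the basis $\sqrt{2/\pi}\sin ny$, then
\[
Q_0[U]=N[W]:=\int_\Omega\chi^2|\nabla(W/\chi)|^2=\sum_{n\ge1}\int_\R\big(|w_n'|^2+(n^2-1)|w_n|^2\big)\,dx .
\]
Since $w_1(0)=0$, it follows that
\begin{equation}\label{poincare}
\|W\|_{H^1(\Omega_R)}^2+\|W(0,\cdot)\|^2\le C_R\,N[W].
\end{equation}

For measurable $w:\R\to[0,\infty)$ let $S(w)\in[0,\infty]$ be the best constant in $\int_\Omega w(x)|u|^2\le S(w)Q_A[u]$. Let $\Lambda(w)\in[0,\infty]$ be the norm in $L^2(\R)$ of the operator with the kernel $\sqrt{w(x)}\,\mathcal G(x,x')\sqrt{w(x')}$, where
\[
\mathcal G(x,x')=\sqrt{\delta(x)\delta(x')}\;e^{-|s(x)-s(x')|/2},\qquad s(x)=\int_0^x\frac{dt}{\delta(t)} .
\]

\begin{theorem}\label{hardy}
If $A$ is trivial, the only Hardy weight is zero. If $A$ is non-trivial, then $0<\delta<\infty$, $|\delta(x)-\delta(x')|\le|x-x'|$, and
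\begin{equation}\label{allweights}
\tfrac1{13}\,\Lambda(w)\le S(w)\le\Lambda(w)
\end{equation}
for every $w$. In particular {\rm(\ref{main})} holds and
\begin{equation}\label{cH}
c_H\ge\frac1{4+\pi\delta(0)} .
\end{equation}
If in some gauge $A$ vanishes for large $x$, the constant $\frac14$ in {\rm(\ref{main})} cannot be increased.
\end{theorem}

\begin{proof}
If $A$ is trivial, then $Q_A[\chi\sigma\zeta_k]\to0$, and the first claim follows from Fatou's lemma. Let $A$ be non-trivial.

\emph{Step 1: $\delta(0)$ is finite.} Otherwise there are $u_k=\chi v_k$ with $\|u_k(0,\cdot)\|^2=\pi/2$ and $Q_A[u_k]\to0$. By (\ref{gs}) and (\ref{poincare}) we have $Dv_k\to0$ and $|v_k|\to1$ in $L^2_\loc(\Omega)$. Thus $\nabla v_k=Dv_k-\ii Av_k$ is bounded in $L^1_\loc(\Omega\setminus P)$, and a subsequence of $v_k$ converges almost everywhere to a function $\sigma$ with $|\sigma|=1$. Since the moduli converge in $L^2_\loc$, so does this subsequence. In the limit $\nabla\sigma=-\ii A\sigma$, a contradiction.

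\emph{Step 2: reduction to one dimension.} Fix $u\in C_0^\infty(\Omega\setminus P)$ and put
\begin{equation}\label{rhom}
\rho(x)=\|u(x,\cdot)\|,\qquad m(x)=\|Du(x,\cdot)\|^2-\rho(x)^2-\rho'(x)^2,
\end{equation}
with norms in $L^2(0,\pi)$. The function $\rho$ is Lipschitz and $\rho\rho'=\re(u,D_xu)$, so $|\rho'|\le\|D_xu\|$. Also $\|D_yu\|\ge\|\partial_y|u|\|\ge\rho$. Hence $m\ge0$ almost everywhere, and $Q_A[u]=\int(\rho'^2+m)\,dx$.

Let $\eta>0$, let $I$ be a component of $\{\rho>\eta\}$, and put $V=m/\rho^2\in L^1(I)$. For real $g\in H^1_0(I)$ the function $u_g=gu/\rho$ belongs to $\test$. Expanding $|D_xu_g|^2$ we find
\begin{equation}\label{reduction}
\|u_g(x,\cdot)\|=|g(x)|,\qquad Q_A[u_g]=\int_I(g'^2+Vg^2)\,dx .
\end{equation}
For $g=\rho-\eta$ the last integral is at most $\int_I(\rho'^2+m)\,dx$.

Let $f_-$ and $f_+$ be positive solutions of $f''=Vf$ in $I$, vanishing at the left and at the right endpoint respectively, with $f_-'f_+-f_-f_+'=1$. As $V\ge0$, $f_-$ increases and $f_+$ decreases. The Dirichlet Green function is $G(x,x')=f_-(x)f_+(x')$ for $x\le x'$. Put $d=f_-f_+$ and extend $G$ and $d$ by zero. The non-negative functions $f_-'f_+$ and $-f_-f_+'$ add up to $1$. Therefore $d$ and $G(x,\cdot)$ are $1$-Lipschitz. From $(\log(f_-/f_+))'=1/d$ we get the formula of Davies and Harrell \cite{DH},
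\begin{equation}\label{DH}
G(x,x')=\sqrt{d(x)d(x')}\,\exp\Big(-\frac12\Big|\int_x^{x'}\frac{dt}{d(t)}\Big|\Big),\qquad x,x'\in I .
\end{equation}

Now $d(x)$ is the supremum of $g(x)^2/\int_I(g'^2+Vg^2)$. Thus $d\le\delta$ by (\ref{reduction}), while $g=\rho-\eta$ gives $d(x)\ge(\rho(x)-\eta)^2/Q_A[u]$ for $x\in I$. Consequently $\delta$ is the pointwise supremum of the functions $d$ over all $u$, $\eta$ and $I$. It is clearly positive, and by Step 1 it is finite and $1$-Lipschitz. In particular $s$ maps $\R$ onto $\R$. Since $|d\log\delta/ds|\le1$, we have
\begin{equation}\label{slow}
\delta(x')\le e^{t}\delta(x),\qquad|x-x'|\le(e^t-1)\delta(x),\qquad\text{where }t=|s(x)-s(x')| .
\end{equation}

\emph{Step 3: the upper bound.} The right hand side of (\ref{DH}) increases with $d$, so $0\le G\le\mathcal G$. By the Birman-Schwinger principle, applied first to bounded truncations of $w$,
\[
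\int_Iwg^2\,dx\le\Lambda(w)\int_I(g'^2+Vg^2)\,dx .
\]
We take $g=\rho-\eta$, sum over the components $I$ and let $\eta\to0$. This gives $S(w)\le\Lambda(w)$. The Schur test yields
\begin{equation}\label{schur}
\Lambda(w)\le\sup_x\int_\R e^{-|s(x)-s(x')|/2}\,w(x')\delta(x')\,dx' .
\end{equation}
For $w=\delta^{-2}$ the integral equals $\int e^{-|s|/2}ds=4$, which proves (\ref{main}).

By (\ref{slow}), $\mathcal G(x,x')\le\delta(x'')\le\delta(0)+|x''|$ for each $x''$ between $x$ and $x'$. Choosing $x''$ closest to $0$ we get $\mathcal G\le\delta(0)+G_0$, where $G_0=\min\{|x|,|x'|\}$ for $xx'>0$ and $G_0=0$ otherwise. This is the Green function of $-d^2/dx^2$ with a Dirichlet condition at $0$, and $|x|^{-1}G_0|x'|^{-1}$ has norm $4$ by the classical Hardy inequality. Hence $\Lambda((1+x^2)^{-1})\le\pi\delta(0)+4$, which is (\ref{cH}).

\emph{Step 4: optimality.} Take $g=G(x,\cdot)$ in (\ref{reduction}). Then $Q_A[u_g]=d(x)$ and $g(x')\ge(d(x)-|x-x'|)_+$. Letting $d(x)$ approach $\delta(x)$ and using (\ref{slow}), we obtain for all $x$
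\[
\int_\R b\big(s(x)-s(x')\big)\,w(x')\delta(x')\,dx'\le S(w),\qquad b(t)=(2-e^{|t|})_+^2\,e^{-|t|} .
\]
The function $b$ is supported in $|t|\le\log2$ and has integral $b_0=6-8\log2$. Hence $e^{-|\cdot|/2}\le\sqrt2\,b_0^{-1}\,e^{-|\cdot|/2}*b$, and (\ref{schur}) gives $\Lambda(w)\le4\sqrt2\,b_0^{-1}S(w)\le13\,S(w)$.

Finally let $A=0$ for large $x$. Take $u=\chi(y)\zeta(x/L)$ with $\zeta\in C_0^\infty(0,\infty)$ and let $L\to\infty$. As $\delta(x)\le\delta(0)+|x|$, a larger constant in (\ref{main}) would contradict the sharpness of the classical Hardy inequality.
\end{proof}

For the auxiliary form (\ref{reduction}), $1/(4d^2)$ is the weight given by the construction of Devyver, Fraas and Pinchover \cite{DFP}. That construction needs positive solutions, which the magnetic operator lacks. Step 2 avoids the difficulty by freezing the transversal profile of $u$.

\begin{theorem}\label{critical}
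Let $A$ be non-trivial. There is $\ell_A\in[\frac14\delta(0),\delta(0)]$ such that $w_\ell=\frac14(\ell+|x|)^{-2}$, $\ell>0$, is a Hardy weight if and only if $\ell\ge\ell_A$. If $\curl A$ is locally bounded in $\Omega\setminus P$, then $w_{\ell_A}$ is critical.
\end{theorem}

\begin{proof}
We use the notation (\ref{rhom}). By Theorem \ref{hardy}, $w_{\delta(0)}$ is a Hardy weight. If $w_\ell$ is one, then
\[
4Q_A[u]\ge\int_\R(\rho'^2+3w_\ell\rho^2)\,dx=\frac{\rho(0)^2}{\ell}+\int_\R\Big(\rho'+\frac{\rho\,\mathrm{sgn}\,x}{2(\ell+|x|)}\Big)^2dx,
\]
so that $\delta(0)\le4\ell$. The admissible values of $\ell$ therefore form a closed half-line $[\ell_A,\infty)$ with $\ell_A$ in the stated range.

Let $\ell=\ell_A$ and $\ft[u]=Q_A[u]-\int w_\ell|u|^2\ge0$. For $\ell/2<\ell'<\ell$ we have $w_{\ell'}-w_\ell\le C(\ell-\ell')(1+|x|)^{-3}$. By the minimality of $\ell$ there are thus $u_k\in C_0^\infty(\Omega\setminus P)$ with
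\begin{equation}\label{null}
\ft[u_k]\to0,\qquad\int_\Omega(1+|x|)^{-3}|u_k|^2=1 .
\end{equation}
With $g_k=\rho_k(\ell+|x|)^{-1/2}$ an integration by parts gives
\[
\ft[u_k]=\int_\R\big((\ell+|x|)g_k'^2+m_k\big)\,dx-g_k(0)^2 .
\]
Since $g_k(0)^2\le\frac\ell2\int_{-1}^1g_k'^2+C\int_{-1}^1g_k^2$, both the integral and $g_k(0)$ are bounded. Hence $Du_k$ is bounded in every $L^2(\Omega_R)$, and
\[
\rho_k(x)^2\le C(1+|x|)\log(2+|x|).
\]
In particular $|u_k|$ is bounded in $H^1(\Omega_R)$. As in Step 1 above, a subsequence of $u_k$ converges almost everywhere and in every $L^2(\Omega_R)$ to a function $u$, and $Du_k\rightharpoonup Du$ locally. The bound on $\rho_k$ and (\ref{null}) show that $u\ne0$.

By the Cauchy-Schwarz inequality for $\ft$, the limit solves $-D^2u=(1+w_\ell)u$ weakly in $\Omega\setminus P$. Locally we may choose a gauge in which $A$ is bounded and divergence free, and there $|\Delta u|\le C(|u|+|\nabla u|)$. A solution of this inequality in a connected open set which vanishes on an open subset vanishes identically, \cite[Theorem 17.2.6]{H}. So $u$ vanishes on no open subset of $\Omega$. If $w\ge0$ is continuous and $w_\ell+w$ is a Hardy weight, then $\int w|u|^2\le\liminf\ft[u_k]=0$, and hence $w=0$.
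\end{proof}

\section{Explicit critical weights}

Let $T=-\Delta+2\chi^{-2}-1$ with the form domain $H^1_0(\Omega)$. It satisfies
\begin{equation}\label{T}
-\dv\big(\chi^{-2}\nabla(\chi\phi)\big)=\chi^{-1}T\phi .
\end{equation}
Its transversal part is the P\"oschl-Teller operator with the eigenvalues $\omega_n^2=n^2-1$, $n\ge2$, and the eigenfunctions $e_n(y)=n\cos ny-\cot y\,\sin ny$. With $z=(x,y)$, the kernel of the inverse is
\begin{equation}\label{kernel}
T^{-1}(z,z')=\frac1\pi\sum_{n\ge2}\omega_n^{-3}\,e^{-\omega_n|x-x'|}\,e_n(y)\,e_n(y') .
\end{equation}
Since $2\chi^{-2}-1\ge1$, this kernel lies between $0$ and the kernel of $(1-\Delta)^{-1}$ in $\R^2$. If $B$ is the sum of a finite signed measure and a bounded function on $\Omega$, we may thus define
\begin{equation}\label{aB}
\psi=\chi\,T^{-1}(\chi B),\qquad a_B=\chi^{-2}\nabla^\perp\psi,\qquad\nabla^\perp\psi=(\psi_y,-\psi_x).
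\end{equation}
Then $a_B\in L^1_\loc(\Omega)$, $\dv(\chi^2a_B)=0$, and $\curl a_B=B$ by (\ref{T}).

\begin{theorem}\label{explicit}
Assume that also $A\in L^1_\loc(\Omega)$, and that $B=\curl A=B_1+B_2$, where $B_1=B_1^+-B_1^-$ is a finite signed measure, $B_2$ is bounded and
\[
\Theta:=\frac1{2\pi}\max\{B_1^+(\Omega),B_1^-(\Omega)\}+\frac{\pi^2-4}{16}\,\|B_2\|_\infty\le\frac12 .
\]
Then
\begin{equation}\label{expl}
\int_\Omega|a_B|^2|u|^2+(1-2\Theta)\,Q_0[|u|]\ \le\ Q_A[u],\qquad u\in\test,
\end{equation}
and the Hardy weight $|a_B|^2$ is critical.
\end{theorem}

\begin{proof}
We have $a_B=A+\nabla\vartheta$ with $\dv(\chi^2\nabla\vartheta)=-\dv(\chi^2A)$. By elliptic regularity $\vartheta\in H^1_\loc(\Omega\setminus P)$, so we may assume $A=a_B$. With $j=\im(\bar v\nabla v)$,
\begin{equation}\label{expand}
Q_A[\chi v]-\int_\Omega\chi^2|a_B|^2|v|^2=\int_\Omega\chi^2|\nabla v|^2+2\int_\Omega\nabla^\perp\psi\cdot j .
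\end{equation}
For $v=\zeta_k$ the right hand side tends to zero, so nothing can be added to $|a_B|^2$. It remains to prove that
\begin{equation}\label{wente}
\Big|\int_\Omega\nabla^\perp\psi\cdot j\Big|=\Big|\int_\Omega\psi\curl j\Big|\le\Theta\int_\Omega\chi^2|\nabla v|^2,\qquad v\in C_0^\infty(\Omega).
\end{equation}
By linearity we can treat $B_1$ and $B_2$ separately.

Let $B=B_2$. The positive function $\psi_1(y)=\int_0^y(\frac\pi2-t)\sin^2t\,dt$ solves $-(\chi^{-2}\psi_1')'=1$, so $|\psi|\le\|B\|_\infty\psi_1$ by the maximum principle. The quotient $\psi_1'/(\chi^2)'=\frac12(\frac\pi2-y)\tan y$ increases on $(0,\frac\pi2)$, and hence so does $\psi_1/\chi^2$. By symmetry $\psi_1\le\psi_1(\frac\pi2)\chi^2=\frac1{16}(\pi^2-4)\chi^2$. As $|\curl j|=2|\im(\bar v_xv_y)|\le|\nabla v|^2$, we get (\ref{wente}).

For $B=B_1$ we use a weighted form of Topping's level set proof of the optimal Wente inequality \cite{T}. Let first $B\in C_0^\infty(\Omega)$. Then $\psi$ is smooth and tends to zero at $\partial\Omega$ and at infinity. By Sard's theorem, for almost every $t\ne0$ the set $\{\psi=t\}$ is a finite union of smooth closed curves. Parametrize them by $d\tau=\chi^{-2}|\nabla\psi|\,dl$, where $l$ is the arc length. By the divergence theorem their total $\tau$-length is $\int_{\psi>t}B$ if $t>0$ and $-\int_{\psi<t}B$ if $t<0$. It is thus at most $2\pi\Theta$. A Fourier expansion of $v$ in $\tau$ on each curve gives
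\[
\Big|\oint\im(\bar v\,v_\tau)\,d\tau\Big|\le\Theta\oint|v_\tau|^2\,d\tau\le\Theta\oint\frac{\chi^2|\nabla v|^2}{|\nabla\psi|}\,dl .
\]
Summing over the curves and integrating in $t$, we obtain (\ref{wente}) from the coarea formula. A general measure is restricted to compact sets and mollified, which does not increase $\Theta$. We can pass to the limit, since $\int\psi\curl j$ is the integral of the bounded continuous function $\chi T^{-1}(\chi\curl j)$ against $B$.
\end{proof}

The Aharonov-Bohm potential with flux $\Phi$ at $p=(0,y_0)\in\Omega$ is $\Phi\nabla\arg(z-p)$. Its field is the point mass $2\pi\Phi$ at $p$, so that $a_B=\Phi a_p$ with
\[
a_p=2\pi\sin y_0\;\chi^{-2}\,\nabla^\perp\big(\chi\,T^{-1}(\cdot,p)\big).
\]
The logarithmic singularity of the kernel gives $|z-p|\,|a_p(z)|\to1$ as $z\to p$. The following is therefore the analogue in the strip of the sharp inequality of \cite{LW}.

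\begin{corollary}
For the Aharonov-Bohm potential with any flux $\Phi\in\R$ the function $\dist(\Phi,\Z)^2|a_p|^2$ is a critical Hardy weight. The bound $\frac12$ on $\Theta$ in Theorem \ref{explicit} cannot be increased.
\end{corollary}

\begin{proof}
Changing $\Phi$ by an integer does not change the Hardy weights. So we may take $|\Phi|\le\frac12$ and apply Theorem \ref{explicit} with $\Theta=|\Phi|$. For $\Phi>\frac12$ the function $|a_B|^2=\Phi^2|a_p|^2$ exceeds this critical weight, and hence is not a Hardy weight.
\end{proof}

\section{Deformed waveguides}

For a bounded continuous function $f\ge0$ let
\[
\Omega^f=\{(x,y):0<y<\pi(1+f(x))\}.
\]
Let $P$ and $A$ be as in Section 2 with $\Omega^f$ in place of $\Omega$, and let $M_d$ be the Dirichlet operator $(-\ii\nabla+A)^2$ in $\Omega^f$. We assume that the restriction of $A$ to $\Omega$ is non-trivial, and $\delta$ refers to this restriction. No derivative of $f$ enters the next theorem.

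\begin{theorem}\label{deformed}
There is an absolute constant $C$ such that $M_d\ge1$ whenever
\begin{equation}\label{fcond}
f(x)\le\frac{1-C\|f\|_\infty}{8\,\delta(x)^2}\qquad\text{for all }x .
\end{equation}
If $A$ vanishes for large $x$ and $\theta>1$, there are arbitrarily small $f\in C_0^\infty(\R)$ with $0\le f\le\theta/(8\delta^2)$ for which $M_d$ has spectrum below $1$.
\end{theorem}

\begin{proof}
Let $\eps=\|f\|_\infty>0$. The constants $c_1,c_2,\dots$ below are absolute, and $C$ will be chosen large compared with them. By (\ref{fcond}) we have $\eps\le1/C$, so that $\theta_0=1-C\eps/2\ge\frac12$.

Let $u\in C_0^\infty(\Omega^f\setminus P)$, extended by zero. Only the values of $A$ on $\supp u$ matter, so we may replace $f$ by the larger function $\min\{\eps,\theta_0/(8\delta^2)\}$. Since $|\delta'|\le1$, we then have $f'^2\le64f^3$. Write
\[
u=\varphi v,\qquad\varphi(x,y)=\sin\frac y{1+f(x)},
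\]
and extend $\chi$ by zero to $y>\pi$. In $\Omega^f$,
\[
\varphi\ge\frac\chi{1+\eps},\qquad|\varphi^2-\chi^2|\le c_1\eps,\qquad\varphi_x^2\le\pi^2f'^2\le c_1\eps^2f,
\]
the first bound by the concavity of the sine. On almost every vertical segment
\begin{equation}\label{vertical}
\int|D_yu|^2\,dy=\int\varphi^2|D_yv|^2\,dy+(1+f)^{-2}\int\varphi^2|v|^2\,dy .
\end{equation}
Using $(1+f)^{-2}\ge1-2f$ and $|D_xu|^2\ge(1-\eps)\varphi^2|D_xv|^2-\eps^{-1}\varphi_x^2|v|^2$, we get
\begin{equation}\label{deflow}
\int\big(|Du|^2-|u|^2\big)\ge(1-\eps)\int\varphi^2|Dv|^2-2\int f\chi^2|v|^2-c_2\eps\int f|v|^2 .
\end{equation}
The classical Hardy inequality for $|u|$ on a vertical segment gives $\int|v|^2dy\le c_3\int|D_yu|^2dy$. By (\ref{vertical}) and $\varphi^2\le\chi^2+c_1\eps$ it follows for small $\eps$ that
\[
\int|v|^2\,dy\le2c_3\int\big(\varphi^2|D_yv|^2+\chi^2|v|^2\big)\,dy .
\]
Hence the right hand side of (\ref{deflow}) is at least
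\[
(1-c_4\eps)\int_\Omega\chi^2|Dv|^2-(1+c_4\eps)\,\theta_0\int_\Omega\frac{\chi^2|v|^2}{4\delta^2} .
\]
By the remark after (\ref{cutoff}), inequality (\ref{main}) applies to $\chi v$. So this expression is non-negative if $C\ge4c_4$.

For the second claim let $1<\theta_1<\theta$. Choose a real $\zeta\in C_0^\infty(0,\infty)$ with
\begin{equation}\label{zeta}
\int\zeta'^2\,dx<\theta_1\int\frac{\zeta^2}{4x^2}\,dx,
\end{equation}
and $f_0\in C_0^\infty(0,\infty)$ with $0\le f_0\le\theta_1/(8x^2)$ and equality on $\supp\zeta$. Since $\delta(x)\le\delta(0)+|x|$, the function $f(x)=L^{-2}f_0(x/L)$ satisfies $f\le\theta/(8\delta^2)$ for large $L$. For $u=\zeta(x/L)\varphi$ we have, as $L\to\infty$,
\[
L\int\big(|\nabla u|^2-u^2\big)\to\frac\pi2\int(\zeta'^2-2f_0\zeta^2)\,dx<0 .\qedhere
\]
\end{proof}

\section{Curved waveguides}

Let $\Gamma$ be a planar curve parametrized by arc length, with unit normal $n$ and bounded curvature $\gamma$, where $n'=\gamma\Gamma'$ and $\pi\|\gamma\|_\infty<1$. We assume that $F(x,y)=\Gamma(x)+y\,n(x)$ is injective on $\Omega$. Let $M_c$ be a magnetic Dirichlet operator in $F(\Omega)$ and let $A$ be the pull-back of its potential to $\Omega$. We assume that $A$ is non-trivial, and $\delta$ is the length (\ref{delta}) of $A$ in the straight strip. In the coordinates $(x,y)$ the form of $M_c-1$ is
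\[
\fq_\gamma[u]=\int_\Omega\big(h^{-1}|D_xu|^2+h|D_yu|^2-h|u|^2\big),\qquad h=1+y\gamma(x).
\]
An integration by parts in $y$ gives
\begin{equation}\label{qgamma}
\fq_\gamma[\chi v]=\int_\Omega\chi^2\Big(h^{-1}|D_xv|^2+h|D_yv|^2+\frac\gamma2\,\partial_y|v|^2\Big).
\end{equation}
Estimating the last term by the Cauchy-Schwarz inequality would lose a factor $2$ in the admissible curvature, while the usual substitution $u\mapsto h^{-1/2}u$ would bring in $\gamma'$. We remove this term by a corrector instead.

\begin{theorem}\label{curved}
We have $M_c\ge1$ whenever
\begin{equation}\label{gcond}
|\gamma(x)|\le\frac{1-8\|\gamma\|_\infty}{\delta(x)}\qquad\text{for almost all }x .
\end{equation}
If $A$ vanishes for large $x$ and $\theta>1$, there are arbitrarily small $\gamma\in C_0^\infty(\R)$ with $|\gamma|\le\theta/\delta$ for which $M_c$ has spectrum below $1$.
\end{theorem}

\begin{proof}
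Let $\eps=\|\gamma\|_\infty\le\frac18$ and $v\in C_0^\infty(\Omega\setminus P)$. Put
\[
b=\frac{\gamma}{2(1-\pi\eps)},\qquad X=(0,b),\qquad\kappa=\frac\pi2\|b\|_\infty=\frac{\pi\eps}{4(1-\pi\eps)} .
\]
As $h$ and $h^{-1}$ are at least $1-\pi\eps$, it suffices by (\ref{qgamma}) to show that
\[
Z:=\int_\Omega\chi^2\big(|Dv|^2+X\cdot\nabla|v|^2\big)\ge0 .
\]
Choose an open rectangle $\mathcal R\supset\supp v$, compactly contained in $\Omega$ and symmetric about the line $y=\frac\pi2$. Let $\phi\in H^1_0(\mathcal R)$ solve
\begin{equation}\label{corrector}
\dv\big(\chi^2(\nabla\phi+X)\big)=0,\qquad\text{that is,}\qquad-\dv(\chi^2\nabla\phi)=2b\chi\chi' .
\end{equation}
By uniqueness $\phi$ is odd about $y=\frac\pi2$. In the lower half of $\mathcal R$ we have $\chi\chi'\ge0$, and the non-negative function $\|b\|_\infty(\frac\pi2-y)$ solves the same equation with $\|b\|_\infty$ in place of $b$. The maximum principle therefore gives $|\phi|\le\kappa$.

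Write $v=e^\phi\tilde v$ and put
\[
I_0=\|\chi D\tilde v\|,\qquad I_1=\|\chi\tilde v\nabla\phi\|,\qquad I_2=\|\chi\tilde vX\| .
\]
By (\ref{corrector}) we may replace $X$ by $-\nabla\phi$ in $Z$. Completing the square, we find
\begin{equation}\label{Z}
Z=\int_\Omega\chi^2e^{2\phi}\big(|D\tilde v|^2-|\nabla\phi|^2|\tilde v|^2\big)\ge e^{-2\kappa}I_0^2-e^{2\kappa}I_1^2 .
\end{equation}
Testing (\ref{corrector}) with $\phi|\tilde v|^2$ gives $I_1^2\le I_1I_2+2\kappa I_0(I_1+I_2)$. Distinguishing the cases $I_1\le I_2$ and $I_1>I_2$, we get $I_1\le I_2+4\kappa I_0$. By (\ref{gcond}) and (\ref{main}), $I_2\le(1-8\eps)(1-\pi\eps)^{-1}I_0$. Since $8-\pi>\frac32\pi$,
\[
I_1\le\frac{1-(8-\pi)\eps}{1-\pi\eps}\,I_0\le(1-2\kappa)I_0\le e^{-2\kappa}I_0,
\]
and (\ref{Z}) shows that $Z\ge0$.

For the second claim take $\theta_1$ and $\zeta$ as in (\ref{zeta}). Choose $\gamma_0\in C_0^\infty(0,\infty)$ with $|\gamma_0|\le\theta_1/x$ and $\int\gamma_0^2\zeta^2>4\int\zeta'^2$. By letting $\gamma_0$ change sign often we can also make its primitive uniformly small. For $\gamma(x)=L^{-1}\gamma_0(x/L)$ and large $L$, the Jacobi matrix of $F$ is then uniformly close to a fixed rotation, so $F$ is injective. Moreover $|\gamma|\le\theta/\delta$. With $v=\zeta(x/L)(1-\frac12y\gamma(x))$, formula (\ref{qgamma}) gives
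\[
L\,\fq_\gamma[\chi v]\to\frac\pi2\int\Big(\zeta'^2-\frac14\gamma_0^2\zeta^2\Big)dx<0 .\qedhere
\]
\end{proof}

\section{Weak fields}

We return to the setting of \cite{EK}, in which the field is fixed in the plane and the waveguide is perturbed locally. We consider two kinds of fields and assign a strength $\mu$ to each.

\smallskip\noindent
(R) The potential is $\alpha A_0$, where $A_0\in C^1(\R^2)$ and $B=\curl A_0$ has compact support and does not vanish identically in $\Omega$. Here $\mu=\alpha^2E(B)$ with
\begin{equation}\label{E}
E(B)=\int_\Omega\chi^2|a_B|^2=\big(\chi B,\,T^{-1}(\chi B)\big)_{L^2(\Omega)}>0 ,
\end{equation}
see (\ref{T}) and (\ref{kernel}).

\smallskip\noindent
(AB) The potential is $\alpha\nabla\arg(z-p)$ with $p=(0,y_0)\in\Omega$. Here $\mu=2\pi|\alpha|\sin^2y_0$.

\smallskip\noindent
Likewise we consider two perturbations with a strength $\nu$.

\smallskip\noindent
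(D) The waveguide is $\Omega^{\eps f}$, where $f\in C_0^1(\R)$ may change sign and $\int f>0$. Here $\nu=\pi\eps\int f$.

\smallskip\noindent
(C) The curvature is $\eps\gamma$, where $\gamma\ne0$ is continuous with compact support, and $\Gamma(0)=0$, $\Gamma'(0)=(1,0)$, $n(0)=(0,1)$. Here $\nu=\eps^2K(\gamma)$ with
\begin{equation}\label{K}
K(\gamma)=\frac4\pi\sum_{n=2,4,\dots}\frac{n^2}{\omega_n^5}\iint e^{-\omega_n|x-x'|}\gamma(x)\gamma(x')\,dx\,dx'>0 .
\end{equation}

The quantities $\nu$ are those which govern the weakly coupled eigenvalue without a field, see \cite{BGRS} and \cite{DE}. In all four cases the essential spectrum is $[1,\infty)$ by \cite[Theorem 4.1]{EK}.

\begin{theorem}\label{threshold}
In each of the four cases and for every $\tau\in(0,1)$ the following holds if $\eps>0$ and $|\alpha|>0$ are small enough. If $\nu\le(1-\tau)\mu$, the discrete spectrum is empty. If $\nu\ge(1+\tau)\mu$, there is an eigenvalue below $1$.
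\end{theorem}

\subsection{The magnetic part}

Let $F$ map $\Omega$ onto the waveguide. In case (D) we take $F(x,y)=(x,(1+\eps f(x))y)$, and in case (C) the map of Section 6. Then $F(0)=0$ and $F'=\mathrm{Id}+O(\eps)$ uniformly, so $F$ is a $C^1$ diffeomorphism for small $\eps$. Let $A$ be the pull-back of the potential. In this subsection $\eps=0$ is allowed, and all limits refer to $(\alpha,\eps)\to0$.

In case (R), $\curl A=\alpha B_\eps$ with $B_\eps=\det F'\cdot B\circ F$. These functions converge uniformly to $B$ and are supported in a fixed bounded set. Hence $T^{-1}(\chi B_\eps)$ converges in the form norm of $T$, and $\chi a_{B_\eps}\to\chi a_B$ in $L^2(\Omega)$. We use the gauge $A=\alpha a_{B_\eps}$ and put $\xi=1$.

In case (AB) we use the gauge $A=\alpha\nabla\arg(z-p_\eps)$, where $p_\eps=F^{-1}(p)\to p$, and put $\xi=\min\{1,|z-p_\eps|\}^{|\alpha|}$. In both cases
\begin{equation}\label{trial}
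\int_\Omega\chi^2\big(|\nabla\xi|^2+|A|^2\xi^2\big)=\mu+o(\mu),\qquad\|1-\xi\|_{L^1}+\|\nabla\xi\|_{L^1}=O(\mu).
\end{equation}
For (AB) note that $2\alpha^2|z|^{2|\alpha|-2}$ has the integral $2\pi|\alpha|$ over the unit disc, while the variation of $\chi^2$ and the region $|z-p_\eps|>1$ contribute $O(\alpha^2)$. The next lemma is the matching lower bound.

\begin{lemma}\label{liminf}
Let $(\alpha_k,\eps_k)\to0$ with $\alpha_k\ne0$. Let $u_k$ be test functions with $Q_{A_k}[u_k]=O(\mu_k)$ whose decomposition {\rm(\ref{split})} is $|u_k|=\chi+W_k$. Then along a subsequence $W_k/\sqrt{\mu_k}$ converges weakly in every $H^1(\Omega_R)$ to a function $W$, and
\[
\liminf\ \mu_k^{-1}Q_{A_k}[u_k]\ge1+N[W].
\]
\end{lemma}

\begin{proof}
The convergence follows from (\ref{gs}) and (\ref{poincare}). With $u_k=\chi v_k$ we also have $|v_k|\to1$ in $H^1_\loc(\Omega)$. In case (R), inequality (\ref{expl}) holds with $\Theta=O(\alpha_k)$ and gives
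\[
Q_{A_k}[u_k]\ge\alpha_k^2\int_\Omega\chi^2|a_{B_{\eps_k}}|^2|v_k|^2+(1-o(1))N[W_k].
\]
The claim follows from Fatou's lemma and weak lower semicontinuity.

In case (AB) let $(r,\vartheta)$ be polar coordinates in the disc $\mathcal B$ of small radius $r_0$ around $p_{\eps_k}$. For $|\alpha_k|\le\frac12$ a Fourier expansion in $\vartheta$, as in \cite{LW}, gives
\[
\int_{\mathcal B}|Dv_k|^2\ge\int_{\mathcal B}\Big(|\partial_rv_k|^2+\frac{\alpha_k^2}{r^2}|v_k|^2\Big)\ge|\alpha_k|\int_0^{2\pi}\!\!\int_0^{r_0}\partial_r|v_k|^2\,dr\,d\vartheta .
\]
Since $v_k$ vanishes near the pole, the double integral equals $\int|v_k(r_0,\vartheta)|^2d\vartheta$, which tends to $2\pi$. Outside $\mathcal B$ we use the diamagnetic inequality. Thus the lower limit in question is at least
\[
1-O(r_0)+\int_{|z-p|>2r_0}\chi^2|\nabla(W/\chi)|^2,
\]
and we let $r_0\to0$.
\end{proof}

\begin{corollary}
In the straight strip, in both cases {\rm(R)} and {\rm(AB)},
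\[
\delta(0)=\frac\pi{2\mu}\,(1+o(1)),\qquad c_H=\frac{2\mu}{\pi^2}\,(1+o(1)),\qquad\alpha\to0 .
\]
In particular the bound {\rm(\ref{cH})} is asymptotically exact.
\end{corollary}

\begin{proof}
The trial function $\chi\xi$ gives the lower bound for $\delta(0)$ and the upper bound for $c_H$. Suppose that $\|u_k(0,\cdot)\|^2>(1+\tau)\frac\pi{2\mu_k}Q_{A_k}[u_k]$ for some $\tau>0$ and $\alpha_k\to0$. By (\ref{poincare}) the left hand side is at most $\frac\pi2c_k^2+CQ_{A_k}[u_k]$. So $c_k\ne0$, and after normalizing $c_k=1$ we have $\limsup\mu_k^{-1}Q_{A_k}[u_k]\le(1+\tau)^{-1}$. This contradicts Lemma \ref{liminf} and proves the upper bound for $\delta(0)$. The lower bound for $c_H$ now follows from (\ref{cH}).
\end{proof}

\subsection{The geometric part}

Let $J=\det F'$ and $H=J(F'^{\top}F')^{-1}$. After subtraction of the threshold, the form of the operator becomes $\fq[u]=\int_\Omega(\overline{Du}\cdot HDu-J|u|^2)$. Both $H-\mathrm{Id}$ and $J-1$ are $O(\eps)$ and vanish outside a fixed $\Omega_R$. For real $U$ put
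\[
\fr[U]=\int_{\Omega_R}\big(\nabla U\cdot(H-\mathrm{Id})\nabla U-(J-1)U^2\big).
\]
Where $u\ne0$ we have $Du=\frac u{|u|}(\nabla|u|+\ii Y)$ with a real vector field $Y$, and $Du=0$ almost everywhere on $\{u=0\}$. As $H$ is real and symmetric and $\int|Y|^2=Q_A[u]-Q_0[|u|]$,
\begin{equation}\label{qsplit}
\fq[u]=(1+O(\eps))\,Q_A[u]+\fr[|u|] .
\end{equation}

Let $W$ be real and vanish on $\partial\Omega$, and let $\|W\|_1$ be its norm in $H^1(\Omega_R)$. In case (D) we have $J=1+\eps f$ and $H_{22}=1-\eps f+O(\eps^2)$, so that
\begin{equation}\label{rD}
\fr[c\chi+W]=-\nu c^2+O\big(\eps^2c^2+\eps|c|\,\|W\|_1+\eps\|W\|_1^2\big).
\end{equation}
In case (C) the matrix $H$ is diagonal and $J=H_{22}=1+\eps y\gamma$. We have $\int_0^\pi y(\chi'W_y-\chi W)\,dy=-\int_0^\pi\chi'W\,dy$, and this vanishes for $W=\chi$. Hence
\begin{equation}\label{rC}
\fr[c\chi+W]=-2\eps c\,\mathcal L(W)+O\big(\eps\|W\|_1^2\big),\qquad\mathcal L(W)=\int_\Omega\gamma(x)\cos y\;W .
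\end{equation}
The integral $\int_0^\pi\cos y\sin ny\,dy$ equals $2n/\omega_n^2$ for even $n$ and vanishes for odd $n$. The kernel of $(-d^2/dx^2+\omega_n^2)^{-1}$ is $e^{-\omega_n|x-x'|}/(2\omega_n)$. Optimizing in each mode we therefore get
\begin{equation}\label{Kvar}
\mathcal L(W)^2\le K(\gamma)N[W],\qquad\inf_{W\in C_0^\infty(\Omega)}\big(N[W]-2\mathcal L(W)\big)=-K(\gamma).
\end{equation}
For the second statement note that the minimizer built from the even modes lies in $H^1_0(\Omega)$.

\begin{proof}[Proof of Theorem \ref{threshold}]
Suppose that the first claim fails. Then there are $(\alpha_k,\eps_k)\to0$ with $\nu_k\le(1-\tau)\mu_k$, and test functions with $\fq_k[u_k]<0$. Decompose $|u_k|=c_k\chi+W_k$ as in (\ref{split}) and write $Q_k=Q_{A_k}[u_k]>0$. In both cases $\eps=O(\sqrt\nu)$. So (\ref{poincare}) and (\ref{qsplit})--(\ref{rC}) give
\[
Q_k\le C\big(\nu_kc_k^2+|c_k|\sqrt{\nu_kQ_k}+\eps_kQ_k\big),
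\]
whence $Q_k\le C\nu_kc_k^2$ for large $k$. We may thus normalize $c_k=1$ and apply Lemma \ref{liminf}. In case (D), formula (\ref{rD}) gives $\liminf\mu_k^{-1}\fr_k[|u_k|]\ge-(1-\tau)$. In case (C), formulas (\ref{rC}) and (\ref{Kvar}) give
\[
\liminf\mu_k^{-1}\fr_k[|u_k|]\ge-2\sqrt{(1-\tau)N[W]}\ge-(1-\tau)-N[W].
\]
In both cases (\ref{qsplit}) yields $\liminf\mu_k^{-1}\fq_k[u_k]\ge\tau$, a contradiction.

Now let $\nu\ge(1+\tau)\mu$. We use the real trial function $u=\xi(\chi+\eps W)$ with a fixed real $W\in C_0^\infty(\Omega)$, where $W=0$ in case (D). This is allowed by (\ref{cutoff}), since $u\zeta_k\to u$ in $H^1(\Omega_R)$. For small $\eps$ we have $u\ge0$, and (\ref{trial}) gives
\[
Q_A[u]\le\mu+\eps^2N[W]+o(\nu),\qquad\|u-\chi\|_1^2=O(\nu),
\]
and in case (C) also $\mathcal L(u-\chi)=\eps\mathcal L(W)+O(\mu)$. By (\ref{qsplit})--(\ref{rC}),
\[
\fq[u]\le\mu-\nu+o(\nu)\quad\text{in case (D)},\qquad\fq[u]\le\mu+\eps^2\big(N[W]-2\mathcal L(W)\big)+o(\nu)\quad\text{in case (C)}.
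\]
In case (C) we choose $W$ so that the bracket is close enough to the infimum in (\ref{Kvar}). Since $\mu\le\nu/(1+\tau)$, it follows in both cases that $\fq[u]<0$ for small $\alpha$ and $\eps$.
\end{proof}

\end{document}
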